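\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Aone}{\mathbb{A}^1}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\dL}{\mathsf{L}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Sec}{\mathrm{Sec}}
\newcommand{\Dqc}{\mathrm{D}_{\mathrm{qc}}}
\DeclareMathOperator{\Hom}{Hom}
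\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Exal}{Exal}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[The obstruction theory on moduli of sections]{A short proof that moduli of sections carry canonical obstruction theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, in full generality, of Webb's theorem that a stack of sections over a family of twisted curves has a canonical obstruction theory. The proof compares two long exact sequences on a smooth chart. It needs square-zero extensions only up to isomorphism, and uses neither Picard categories nor derived geometry. We also give a short construction of the dualizing sheaf and trace map that appear in the statement.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}\label{sec:overview}
Fix a family of twisted curves $p:\cC\to\cM$ over a locally Noetherian algebraic stack, and an algebraic stack $\cZ$ over $\cC$. Assume that $\cZ\to\cM$ is quasi-separated and locally of finite presentation, with affine stabilizers. Hall and Rydh \cite[Thm~1.3]{HR19} showed that the groupoids
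\[
\Sec_{\cM}(\cZ/\cC)(T)=\Hom_{\cC}(\cC\times_{\cM}T,\cZ)
\]
form an algebraic stack, locally of finite presentation over $\cM$. An \emph{obstruction theory} for a morphism $\cX\to\cY$ of algebraic stacks is a map $E\to\LL_{\cX/\cY}$ in $\Dqc(\cX)$ whose cone lies in $\Dqc^{\le-2}(\cX)$. Our purpose is to give a short proof of the following result of Webb \cite{Web22}.

\begin{theorem}[Webb]\label{thm:intro}
There is a canonical obstruction theory for $\Sec_{\cM}(\cZ/\cC)\to\cM$.
\end{theorem}

The precise, relative statement is Theorem \ref{thm:main}. It is \cite[Thm~4.4.1]{Web22}, with the same hypotheses and the same morphism. In particular, the characteristic is arbitrary and none of the stacks need be Deligne--Mumford.

\subsection{Discussion of the proof}
The obstruction theory goes back to Behrend and Fantechi \cite[Sec~6]{BF97}. As Webb explains, classical deformation theory shows that certain Ext groups are isomorphic, whereas the theorem requires a particular map between them to be an isomorphism. To close this gap she proves that the Illusie--Olsson classification of square-zero extensions is functorial as an equivalence of Picard categories, both under change of target and under flat base change \cite[App~B]{Web22}.

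The other known approach is through derived geometry; see \cite[Secs~1--2]{STV15}, and \cite{HLP23,HKR25} for derived mapping stacks and Weil restrictions. There the cotangent complex of the derived stack of sections is computed formally. The work lies in the deformation theory of derived stacks, in the comparison of a derived stack with its truncation, and in matching the resulting map with the classical one.

Our proof needs neither kind of machinery. Suppose that $\cM$ is affine and that $T\to\cX=\Sec_{\cM}(\cZ/\cC)$ is a smooth affine chart. We compare the long exact Ext sequences of
\[
T\to\cX\to\cM\qquad\text{and}\qquad \cC_T\to\cZ\to\cC .
\]
In degree $0$ the comparison is a statement about derivations. In degree $1$ we have $\Ext^1(\LL_{T/\cX},I)=0$, so no map has to be identified. We only have to show that certain square-zero extensions of $\cC_T$ over $\cZ$ are trivial. The key observation is that the functions on $T$ lift to these extensions. Since $p_*\OO_{\cC}=\OO_{\cM}$ universally, such an extension has the form $\cC_{T'}$, where $T'$ is the spectrum of its ring of global functions. It is therefore a point $T'\to\cX$, and smoothness of the chart splits it.

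Testing an obstruction theory with Ext groups is the method of \cite[Thm~4.5]{BF97}. The version with smooth charts is in \cite[Lem~4.3.2]{Web22}, where it is credited to Bhatt. Contracting a deformation by taking global functions is also an old idea; see for example \cite{Wah76}.

\subsection{The dualizing sheaf}
The statement of the theorem involves a dualizing sheaf and a trace map for $p$, which we construct in Proposition \ref{prop:duality}. Like \cite{Web22} and \cite[Tag~0E5W]{Stacks}, we begin with the right adjoint to $\R p_*$ over affine bases and then glue. We check base change on a perfect generator, as in \cite{Lip09,Web22}. The formula for the left adjoint of $p^*$ in Lemma \ref{lem:affine}(2) is an instance of a general result of \cite{BDS16}, and we include its short proof.

There are two savings. The dualizing complex is shown to be a shifted sheaf without any computation at the nodes. Its trace is then a map of sheaves, so ordinary descent replaces the cohomological descent along hypercovers of \cite[App~A]{Web22}.

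\subsection{Contents of the paper}
Section \ref{sec:duality} treats duality and Section \ref{sec:main} proves the theorem. The results we quote are stated in Sections \ref{sec:background} and \ref{sec:cotangent}. No result of \cite{Web22} is used in a proof.

\subsection{Conventions and notation}
Algebraic stacks are as in \cite{Stacks}. By a family of twisted curves we mean a morphism that satisfies \cite[Def~2.1]{AOV11} after a smooth cover of the base. We put $\cC_S=\cC\times_{\cM}S$ and write $p$ for every base change of $p$. The category $\Dqc$ and its functors are those of \cite{HR17}. Tensor products of complexes are derived, and $P^\vee$ is the dual of a perfect complex $P$. We identify quasi-coherent sheaves on an affine scheme with modules. The trivial square-zero extension of $\cU$ by $J$ is written $\cU[J]$.

\section{Duality for families of twisted curves}\label{sec:duality}

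\subsection{Background on curves and pushforward}\label{sec:background}
We use the following properties of a family of twisted curves $p:\cC\to\cM$ \cite[Def~2.1, Prop~2.6]{AOV11}. They hold after any base change.
\begin{enumerate}
\item[(C1)] The morphism $p$ is proper and flat with finite diagonal. Its geometric fibers are reduced and connected of dimension one. The open substack $\cC^\circ$ where the relative stabilizers are trivial is dense in every fiber.
\item[(C2)] We have $p_*\OO_{\cC}=\OO_{\cM}$, and $\R^ip_*$ vanishes on quasi-coherent sheaves for $i\ge2$.
\end{enumerate}
Thus $p$ is flat and concentrated, and the general theory of \cite{HR17} gives the following.
\begin{enumerate}
\item[(D1)] The functor $\R p_*:\Dqc(\cC)\to\Dqc(\cM)$ has a right adjoint $p^!$, sends $\Dqc^{\le n}$ to $\Dqc^{\le n+1}$, satisfies the projection formula, and commutes with arbitrary base change \cite[Thm~2.6, Cor~4.12, Cor~4.13, Thm~4.14(1)]{HR17}.
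\item[(D2)] If $\cM$ is affine, then $\Dqc(\cC)$ is compactly generated by a perfect complex. The pullback of a generator along an affine morphism is a generator \cite[Thm~A, Cor~2.8]{HR17}.
\end{enumerate}
Let $\epsilon:p^*\R p_*\to1$ be the counit. The projection morphism, the cup product $\R p_*F\otimes\R p_*F'\to\R p_*(F\otimes F')$, and the base change morphism are adjoint to $1\otimes\epsilon$, to $\epsilon\otimes\epsilon$, and to the pullback of $\epsilon$, respectively. Passing to adjoints shows that the first two are compatible with each other and with the third.

\begin{lemma}\label{lem:push}
Let $p:\cC\to T=\Spec A$ be a family of twisted curves with $A$ Noetherian, and let $I$ be an $A$-module.
\begin{enumerate}
\item The functor $\R p_*$ preserves perfect complexes.
\item For $L\in\Dqc^{\le0}(T)$, the map $p^*:\Ext^i(L,I)\to\Ext^i(p^*L,p^*I)$ is bijective for $i=0$ and injective for $i=1$. In particular $\Gamma(\cC,p^*I)=I$.
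\end{enumerate}
\end{lemma}
\begin{proof}
Let $P$ be perfect. Then $\R p_*P$ has coherent cohomology because $p$ is proper \cite[Thm~1.2]{Ols05}. The complex $\R p_*P\otimes I=\R p_*(P\otimes p^*I)$ lies in a bounded range of degrees independent of $I$, so $\R p_*P$ has finite Tor-amplitude. This proves (1).

The cone $Q$ of $\OO_T\to\R p_*\OO_{\cC}$ is perfect, and by (C2) and base change its fibers are concentrated in degree $1$. So $Q$ is a vector bundle placed in degree $1$. The cone of $I\to\R p_*p^*I$ is $Q\otimes I$, and $\Ext^i(L,Q\otimes I)=0$ for $i\le0$. This proves (2).
\end{proof}

\subsection{Dualizing pairs over an affine base}
A \emph{pair} for $p:\cC\to\cM$ is an object $K\in\Dqc(\cC)$ together with a morphism $\tr:\R p_*K\to\OO_{\cM}$. By (D1), pairs can be pulled back along any morphism to $\cM$. A pair defines a map
\begin{equation}\label{eq:a}
a:\Hom(F,p^*G)\to\Hom(\R p_*(F\otimes K),G),\qquad F\in\Dqc(\cC),\quad G\in\Dqc(\cM),
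\end{equation}
which sends $\psi$ to the composition
\[
\R p_*(F\otimes K)\xrightarrow{\R p_*(\psi\otimes1)}\R p_*(p^*G\otimes K)\simeq G\otimes\R p_*K\xrightarrow{1\otimes\tr}G .
\]
The map $a$ is natural in $F$ and $G$. It commutes with pullback because the projection morphism does.

Over a Noetherian affine scheme $T$, we call a pair \emph{dualizing} if the adjoint $K\to p^!\OO_T$ of $\tr$ is an isomorphism. A dualizing pair exists and is unique up to unique isomorphism.

\begin{lemma}\label{lem:affine}
Let $(K,\tr)$ be a pair for a family of twisted curves over a Noetherian affine scheme $T$.
\begin{enumerate}
\item Let $T'\to T$ be a morphism of Noetherian affine schemes. If $(K,\tr)$ is dualizing, then so is its pullback to $T'$. The converse holds if $T'\to T$ is faithfully flat.
\item If $(K,\tr)$ is dualizing, then \eqref{eq:a} is bijective for all $F$ and $G$.
\end{enumerate}
\end{lemma}
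\begin{proof}
For $P$ perfect, cup product, evaluation and $\tr$ give a pairing $\R p_*P\otimes\R p_*(P^\vee\otimes K)\to\OO_T$, hence a morphism
\[
\delta_P:\R p_*(P^\vee\otimes K)\to(\R p_*P)^\vee .
\]
On $n$th cohomology this is the map $\Hom(P,K[n])\to\Hom(\R p_*P,\OO_T[n])=\Hom(P,p^!\OO_T[n])$ induced by $\tr$. So if the pair is dualizing then every $\delta_P$ is an isomorphism, and if $\delta_P$ is an isomorphism for one generator $P$ then the pair is dualizing. Since $\R p_*P$ is perfect, the formation of $\delta_P$ commutes with base change. Now (1) follows from (D2).

For (2), fix $G$. Both sides of \eqref{eq:a} are cohomological functors of $F$ that turn direct sums into products. By (D2) we may therefore assume $F=P^\vee$ with $P$ perfect. The projection formula gives
\[
\Hom(P^\vee,p^*G)=\Hom(\OO_T,G\otimes\R p_*P)=\Hom((\R p_*P)^\vee,G).
\]
Here an element $x$ of the middle group corresponds to the composition
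\[
\psi:P^\vee\xrightarrow{p^*x\otimes1}p^*G\otimes p^*\R p_*P\otimes P^\vee\xrightarrow{1\otimes\epsilon\otimes1}p^*G\otimes P\otimes P^\vee\to p^*G .
\]
Thus $a(\psi)$ is $x\otimes1:\R p_*(P^\vee\otimes K)\to G\otimes\R p_*P\otimes\R p_*(P^\vee\otimes K)$ followed by the pairing. In other words, $a$ is composition with the isomorphism $\delta_P$.
\end{proof}

\begin{lemma}\label{lem:sheaf}
If $(K,\tr)$ is a dualizing pair over a Noetherian affine scheme $T=\Spec A$, then $H^n(K)=0$ for $n\ne-1$.
\end{lemma}
\begin{proof}
By (D1) we have $\Hom(\tau_{\le-2}K,K)=\Hom(\R p_*\tau_{\le-2}K,\OO_T)=0$, so $H^n(K)=0$ for $n\le-2$.

For $n\ge0$, Lemma \ref{lem:affine}(1) lets us replace $T$ by a smooth affine cover of $\cC$, so we may assume that $p$ has a section $\sigma$. Let $u:V\to\cC$ be a smooth cover by an affine scheme. The morphism $u$ is affine, so $\R p_*(u_*\OO_V\otimes K)=\R\Gamma(V,u^*K)$. For an injective $A$-module $I$, Lemma \ref{lem:affine}(2) gives
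\[
\Hom_A(H^n(V,u^*K),I)=\Ext^{-n}(u_*\OO_V,p^*I).
\]
The right side vanishes for $n>0$. It remains to show that every map $h:u_*\OO_V\to p^*I$ is zero.

Let $\fa=\ker(\OO_{\cC}\to\sigma_*\OO_T)$ and $N=\fa\OO_V$, so that $h$ sends $u_*N$ into $\fa\cdot p^*I$. By Lemma \ref{lem:push}(2), a global section of $p^*I$ is determined by its pullback along $\sigma$. So $\fa\cdot p^*I$ has no nonzero global sections, and $h$ kills the global sections of $u_*N$.

These sections generate $u_*N$ over the algebraic space $\cC^\circ$. Indeed, $V\times_{\cC}\cC^\circ\to V\times_T\cC^\circ$ is a finite monomorphism, hence a closed immersion, and therefore $\Gamma(V,N)\otimes_A\OO_{\cC^\circ}\to(u_*N)|_{\cC^\circ}$ is surjective. It follows that $h$ vanishes on the open substack $\cC^\circ\smallsetminus\sigma(T)$, which is dense in every fiber. Since $V\to T$ is flat with reduced fibers, every associated point of $u^*p^*I$ is a generic point of a fiber \cite[Thm~23.2]{Mat86}. The pullback to $V$ of the image of $h$ thus has no associated points, and $h=0$.
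\end{proof}

\subsection{Dualizing pairs over an algebraic stack}

\begin{proposition}\label{prop:duality}
Let $p:\cC\to\cM$ be a family of twisted curves over a locally Noetherian algebraic stack. There is a pair $(\omega^\bullet_{\cM},\tr_{\cM})$, unique up to unique isomorphism, whose pullback to every Noetherian affine scheme over $\cM$ is dualizing. Moreover $\omega^\bullet_{\cM}=\omega_{\cM}[1]$ for a quasi-coherent sheaf $\omega_{\cM}$ on $\cC$.
\end{proposition}
\begin{proof}
If $\omega$ is a quasi-coherent sheaf, then $\R p_*\omega[1]$ lies in $\Dqc^{\le0}$. So a morphism $\R p_*\omega[1]\to\OO$ is the same as a map of sheaves $\R^1p_*\omega\to\OO$. By Lemma \ref{lem:sheaf}, the dualizing pair over an affine scheme $T$ smooth over $\cM$ therefore consists of a sheaf $\omega_T$ on $\cC_T$ and a map $\R^1p_*\omega_T\to\OO_T$.

By Lemma \ref{lem:affine}(1), these data are compatible with pullback up to unique isomorphism, and uniqueness forces the cocycle condition. By descent for quasi-coherent sheaves and their maps, they come from a pair over $\cM$, unique up to unique isomorphism. Any Noetherian affine scheme over $\cM$ has a smooth affine cover that factors through one of the schemes $T$. Both directions of Lemma \ref{lem:affine}(1) then show that the pullback of the pair to it is dualizing.
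\end{proof}

By uniqueness, the pair $(\omega^\bullet_{\cM},\tr_{\cM})$ is compatible with every base change between locally Noetherian algebraic stacks.

\section{Obstruction theories via smooth charts}\label{sec:main}

\subsection{Background on the cotangent complex}\label{sec:cotangent}
We use the standard properties of the cotangent complex of a morphism of algebraic stacks (\cite[Thm~17.3]{LMB00}, \cite[Sec~8]{Ols07}, \cite[Ex~2.2.5]{LO08}). It is functorial for commutative squares, it commutes with flat base change, and a composition of two morphisms has a functorial transitivity triangle. For a representable morphism it lies in $\Dqc^{\le0}$, and its $H^0$ is the sheaf of differentials $\Omega$. For a smooth representable morphism it equals the vector bundle $\Omega$.

Let $\cU\to\cZ$ be representable and let $J$ be a quasi-coherent sheaf on $\cU$. We write $\Exal_{\cZ}(\cU,J)$ for the \emph{set} of isomorphism classes of square-zero extensions of $\cU$ by $J$ over $\cZ$. Our only input from deformation theory is the theorem of Illusie and Olsson.

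\begin{theorem}[{\cite[Thm~1.1 and (2.33.3)]{Ols06}}]\label{thm:olsson}
There is a bijection $\Exal_{\cZ}(\cU,J)\simeq\Ext^1(\LL_{\cU/\cZ},J)$ sending $\cU[J]$ to $0$. Given a factorization $\cU\to\cZ'\to\cZ$, the forgetful map $\Exal_{\cZ'}(\cU,J)\to\Exal_{\cZ}(\cU,J)$ corresponds to composition with $\LL_{\cU/\cZ}\to\LL_{\cU/\cZ'}$.
\end{theorem}

\begin{remark}
We need the second assertion only for $\cZ'=\cZ\times\Aone$, where it can be read off from the construction. Olsson's bijection is that of Illusie \cite[III.1.2.3]{Ill71}, applied on the simplicial space over $\cU$ obtained from a smooth cover of $\cZ$. The induced cover of $\cZ\times\Aone$ gives the same simplicial space, and Illusie's bijection is natural in the base ring.
\end{remark}

\subsection{A criterion for obstruction theories}
Let $\cX$ be a locally Noetherian algebraic stack over $\cM$, and let $\psi:F\to p^*G$ be a morphism in $\Dqc(\cC_{\cX})$, where $G\in\Dqc(\cX)$. We form $a(\psi)$ using the pair $(\omega^\bullet_{\cX},\tr_{\cX})$. For a Noetherian affine scheme $T$ over $\cX$, a subscript $T$ on $F$, $G$ or $\psi$ denotes derived pullback to $T$ or $\cC_T$. Each quasi-coherent sheaf $I$ on $T$ gives maps
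\[
\Phi_i:\Ext^i(G_T,I)\to\Ext^i(F_T,p^*I),\qquad\alpha\mapsto p^*\alpha\circ\psi_T .
\]
Consider the condition
\begin{equation}\tag{$*$}\label{eq:star}
\text{for every $I$, the map $\Phi_i$ is bijective for $i\le0$ and injective for $i=1$.}
\end{equation}

\begin{lemma}\label{lem:criterion}
The following are equivalent.
\begin{enumerate}
\item The cone of $a(\psi)$ lies in $\Dqc^{\le-2}(\cX)$.
\item Condition \eqref{eq:star} holds for every Noetherian affine scheme $T$ over $\cX$.
\item Condition \eqref{eq:star} holds for every affine scheme $T$ smooth over $\cX$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $D$ be the cone. Its pullback $D_T$ is the cone of $a(\psi_T)$. Naturality gives $\alpha\circ a(\psi_T)=a(\Phi_i(\alpha))$, and $a$ is bijective over $T$ by Lemma \ref{lem:affine}(2). By the long exact sequence, \eqref{eq:star} therefore says that $\Ext^i(D_T,I)=0$ for all $i\le1$ and all $I$. This is equivalent to $D_T\in\Dqc^{\le-2}(T)$, since $\Ext^i(D_T,I)=\Hom(H^{-i}(D_T),I)$ when $I$ is an injective module. Finally, membership in $\Dqc^{\le-2}$ is preserved by derived pullback and can be checked on a smooth cover.
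\end{proof}

\subsection{Stacks of sections}
Let $\cZ\to\cW\to\cC$ be morphisms of algebraic stacks, where both $\cZ$ and $\cW$ satisfy the hypotheses of Section \ref{sec:overview}. Put
\[
\cX=\Sec_{\cM}(\cZ/\cC),\qquad\cY=\Sec_{\cM}(\cW/\cC).
\]
These stacks are locally Noetherian. Let $f:\cC_{\cX}\to\cZ$ be the universal section. Functoriality and flat base change give a morphism
\[
\psi_{\cZ/\cW}:\dL f^*\LL_{\cZ/\cW}\to\LL_{\cC_{\cX}/\cC_{\cY}}\simeq p^*\LL_{\cX/\cY}.
\]

\begin{theorem}\label{thm:main}
The morphism
\[
\phi=a(\psi_{\cZ/\cW}):\ \EE_{\cX/\cY}:=\R p_*(\dL f^*\LL_{\cZ/\cW}\otimes\omega^\bullet_{\cX})\longrightarrow\LL_{\cX/\cY}
\]
is an obstruction theory for $\cX\to\cY$.
\end{theorem}

Theorem \ref{thm:intro} is the case $\cW=\cC$, in which $\cY=\cM$.

\begin{remark}
The morphism in \cite[Thm~4.4.1]{Web22} is given by the same formula, using the pair of \cite[Prop~3.4.1]{Web22}. That pair commutes with base change and is dualizing over Noetherian affine schemes, so it is ours by the uniqueness in Proposition \ref{prop:duality}. Hence the two morphisms agree. Webb also shows that $\omega_{\cM}$ is locally free; we do not need this and do not reprove it.
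\end{remark}

\subsubsection{Proof of Theorem \ref{thm:main}}
In Steps 1--3 we assume that $\cM$ is affine and $\cW=\cC$. Fix a smooth morphism $T=\Spec A\to\cX$ and an $A$-module $I$. Put $\cU=\cC_T$ and $J=p^*I$, and let $g:\cU\to\cZ$ be the section classified by $T\to\cX$. It is representable because $\cU\to\cC$ is.

The tower $\cU\to\cC_{\cX}\to\cC$ maps to $\cU\to\cZ\to\cC$, and it is a flat base change of $T\to\cX\to\cM$. We obtain a morphism of transitivity triangles
\[
\begin{tikzcd}
\dL g^*\LL_{\cZ/\cC}\arrow[r]\arrow[d,"\psi_T"']&\LL_{\cU/\cC}\arrow[r]\arrow[d,"\simeq"]&\LL_{\cU/\cZ}\arrow[r]\arrow[d]&{}\\
p^*(\LL_{\cX/\cM})_T\arrow[r]&p^*\LL_{T/\cM}\arrow[r]&p^*\LL_{T/\cX}\arrow[r]&{}
\end{tikzcd}
\]
and hence a morphism of long exact sequences
\begin{equation}\label{eq:ladder}
\begin{tikzcd}[column sep=small]
\cdots\arrow[r]&\Ext^i(\LL_{T/\cX},I)\arrow[r,"r_i"]\arrow[d,"c_i"]&\Ext^i(\LL_{T/\cM},I)\arrow[r]\arrow[d,"p^*"]&\Ext^i((\LL_{\cX/\cM})_T,I)\arrow[r]\arrow[d,"\Phi_i"]&\cdots\\
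\cdots\arrow[r]&\Ext^i(\LL_{\cU/\cZ},J)\arrow[r,"s_i"]&\Ext^i(\LL_{\cU/\cC},J)\arrow[r]&\Ext^i(\dL g^*\LL_{\cZ/\cC},J)\arrow[r]&\cdots
\end{tikzcd}
\end{equation}
By Lemma \ref{lem:push}(2), the middle vertical map is bijective for $i=0$ and injective for $i=1$.

\begin{claim}[Step 1]
The map $c_0:\Hom(\Omega_{T/\cX},I)\to\Hom(\Omega_{\cU/\cZ},J)$ is bijective.
\end{claim}
\begin{proof}
Regard $T\times_{\cX}T$ as a space over $T$ by the first projection. Differentials commute with base change, so $\Omega_{T/\cX}$ is the pullback of $\Omega_{T\times_{\cX}T/T}$ along the diagonal. Thus $\Hom(\Omega_{T/\cX},I)$ is the set of $T$-morphisms $T[I]\to T\times_{\cX}T$ that extend the diagonal. The same description holds for any representable morphism, since the universal property of differentials can be applied smooth-locally on the base of the first projection. So the four groups in the left square of \eqref{eq:ladder}, for $i=0$, are the sets of such morphisms
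\[
\begin{array}{ll}
T[I]\to T\times_{\cX}T,\qquad&T[I]\to T\times_{\cM}T,\\[2pt]
\cU[J]\to\cU\times_{\cZ}\cU,&\cU[J]\to\cU\times_{\cC}\cU .
\end{array}
\]
We have $\cU[J]=\cC_{T[I]}$. The map $p^*$ is base change along $\cC\to\cM$, and $c_0$ is base change followed by $\cU\times_{\cC_{\cX}}\cU\to\cU\times_{\cZ}\cU$.

Since $p^*$ is bijective, it suffices to show that $c_0$ maps $r_0^{-1}(w)$ bijectively to $s_0^{-1}(p^*w)$ for each $w:T[I]\to T\times_{\cM}T$. The two components of $w$ give objects $x_1,x_2$ of $\cX(T[I])$, that is, sections $g_1,g_2:\cC_{T[I]}\to\cZ$. An element of $r_0^{-1}(w)$ is an isomorphism $x_1\simeq x_2$ restricting to the identity on $T$. An element of $s_0^{-1}(p^*w)$ is a $2$-isomorphism $g_1\simeq g_2$ over $\cC$ restricting to the identity on $\cU$. These are the same thing, by the definition of $\cX$.
\end{proof}

\begin{claim}[Step 2]
Let $\eta\in\Ext^1(\LL_{\cU/\cZ},J)$ and $\xi\in\Ext^1(\LL_{T/\cM},I)$ satisfy $s_1(\eta)=p^*\xi$. Then $\eta=0$ and $\xi=0$.
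\end{claim}
\begin{proof}
By Theorem \ref{thm:olsson}, $\eta$ is the class of a square-zero extension $\cU\subset\cU'$ by $J$ with a morphism $g':\cU'\to\cZ$ extending $g$.

We first show that every $t\in A$ lifts to a function on $\cU'$. The factorization $\cU\xrightarrow{(g,t)}\cZ\times\Aone\to\cZ$ gives a triangle
\[
\OO_{\cU}\xrightarrow{dt}\LL_{\cU/\cZ}\to\LL_{\cU/\cZ\times\Aone}\to .
\]
By functoriality, its first arrow is the pullback of $dt:\OO_T\to\LL_{T/\cM}$ followed by $p^*\LL_{T/\cM}\simeq\LL_{\cU/\cC}\to\LL_{\cU/\cZ}$. Hence
\[
\eta\circ dt=p^*(\xi\circ dt)=0,
\]
because $\xi\circ dt$ lies in $H^1(T,I)=0$. So $\eta$ comes from $\Ext^1(\LL_{\cU/\cZ\times\Aone},J)$. By Theorem \ref{thm:olsson}, the morphism $(g,t)$ extends to $\cU'$, and $t$ lifts.

Put $A'=\Gamma(\cU',\OO_{\cU'})$ and $T'=\Spec A'$. Lemma \ref{lem:push}(2) gives $\Gamma(\cU,\OO_{\cU})=A$ and $\Gamma(\cU,J)=I$, so we have a square-zero extension
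\[
0\to I\to A'\to A\to0 .
\]
Since $\cM$ is affine, the composition $\cU'\to\cZ\to\cC\to\cM$ factors through $T'$. We get a morphism $\cU'\to\cC_{T'}$ over $\cC$ that is the identity on $\cU$. By flatness of $p$, the ideal of $\cU$ in $\cC_{T'}$ is $p^*I=J$. The induced map $J\to J$ of ideals is the identity, because it is the identity on the global sections $I$ and these generate $J$. Therefore $\cU'\to\cC_{T'}$ is an isomorphism.

Now $g'$ is a section $\cC_{T'}\to\cZ$ extending $g$. In other words, it is an extension of $T\to\cX$ to $T'$. Since $T\to\cX$ is smooth and $T'$ is affine, there is a retraction $T'\to T$ over $\cX$. Its base change to $\cC$ is a retraction $\cU'\to\cU$ over $\cC_{\cX}$, hence over $\cZ$. So $\cU'\simeq\cU[J]$ as extensions over $\cZ$, and $\eta=0$. Then $p^*\xi=0$, and so $\xi=0$.
\end{proof}

\begin{claim}[Step 3]
Theorem \ref{thm:main} holds when $\cM$ is affine and $\cW=\cC$.
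\end{claim}
\begin{proof}
By Lemma \ref{lem:criterion} it suffices to verify \eqref{eq:star} in \eqref{eq:ladder}. The first two columns vanish for $i<0$. Since $T$ is affine and smooth over $\cX$, we also have $\Ext^i(\LL_{T/\cX},I)=0$ for $i>0$. In particular $r_1$ is injective, and $s_1$ is injective by Step 2 with $\xi=0$. It follows that the third column vanishes for $i<-1$, and that $\Phi_{-1}$ and $\Phi_0$ are the induced maps
\[
\ker r_0\to\ker s_0\qquad\text{and}\qquad\operatorname{coker}r_0\to\operatorname{coker}s_0 .
\]
These are bijective, because $c_0$ and $p^*$ are bijective in degree $0$.

An element of $\ker\Phi_1$ lifts to some $\xi\in\Ext^1(\LL_{T/\cM},I)$, since $\Ext^2(\LL_{T/\cX},I)=0$. By exactness of the bottom row, $p^*\xi$ is in the image of $s_1$. Step 2 gives $\xi=0$, so $\Phi_1$ is injective.
\end{proof}

\begin{claim}[Step 4]
Theorem \ref{thm:main} holds in general.
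\end{claim}
\begin{proof}
The formation of $\cX$, $\psi$ and $a$ commutes with smooth base change on $\cM$, and the conclusion is smooth-local. So Step 3 proves the theorem for $\cW=\cC$ and arbitrary $\cM$. This applies to both $\cZ\to\cC$ and $\cW\to\cC$.

Let $T$ be an affine scheme smooth over $\cX$. By part (2) of Lemma \ref{lem:criterion}, both $\psi_{\cZ/\cC}$ and $\psi_{\cW/\cC}$ satisfy \eqref{eq:star} on $T$, even though $T\to\cY$ need not be smooth. The tower $\cC_{\cX}\to\cC_{\cY}\to\cC$ maps to $\cZ\to\cW\to\cC$ and is a flat base change of $\cX\to\cY\to\cM$. Hence the pullbacks to $\cC_T$ of $\psi_{\cW/\cC}$, $\psi_{\cZ/\cC}$ and $\psi_{\cZ/\cW}$ form a morphism of transitivity triangles. In the resulting morphism of long exact sequences, five consecutive vertical maps are
\[
\Phi^{\cZ/\cC}_{i-1},\qquad\Phi^{\cW/\cC}_{i-1},\qquad\Phi^{\cZ/\cW}_{i},\qquad\Phi^{\cZ/\cC}_{i},\qquad\Phi^{\cW/\cC}_{i}.
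\]
For $i\le0$ the outer four are bijective. For $i=1$ the first two are bijective and the fourth is injective. By the five lemma $\psi_{\cZ/\cW}$ satisfies \eqref{eq:star}, and Lemma \ref{lem:criterion} completes the proof.
\end{proof}

\end{document}
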